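\documentclass[12pt]{amsproc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\title[Splitting subspaces by double counting]{Splitting subspaces and a double counting proof of the Prasad-Ram formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15,05A19,05A30}
\keywords{splitting subspaces, invariant subspaces, anti-invariant subspaces, finite fields, $q$-binomial theorem}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\newcommand\Fq{\mathbf F_q}
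\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator\wt{wt}

\begin{document}
\begin{abstract}
  We give a short proof of the formula of Prasad and Ram for the number of $m$-dimensional splitting subspaces of a linear operator on $\Fq^{2m}$.
  One sum over pairs of subspaces is evaluated in two ways, and the only result quoted is the $q$-binomial theorem.
  The same sum yields their formula for the number of anti-invariant subspaces.
\end{abstract}
\maketitle

\section{Introduction}
Let $T$ be a linear operator on $\Fq^{2m}$, where $\Fq$ is the field with $q$ elements and $m\geq 0$.
A subspace $U$ of dimension $m$ is called \emph{$T$-splitting} if
\begin{displaymath}
  U+TU=\Fq^{2m}.
\end{displaymath}
Such subspaces, and their analogues with more summands, were studied by Ghorpade and Ram \cite{GR} in connection with a question of Niederreiter \cite{N}.

Write $\sigma^T$ for the number of $T$-splitting subspaces, and $X_j^T$ for the number of $T$-invariant subspaces of dimension $j$.
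Operators with irreducible characteristic polynomial and regular nilpotent operators were treated in \cite{AR,BCRR,CT}.
Prasad and Ram \cite{PR1} found a formula that holds for all operators, and the purpose of this article is to prove it directly.
Throughout, $\binom a2=a(a-1)/2$ for every integer $a$.
\begin{theorem*}[Prasad and Ram]
  Every linear operator $T$ on $\Fq^{2m}$ satisfies
  \begin{displaymath}
    \sigma^T = q^{\binom m2}\sum_{j=0}^{2m} (-1)^j X_j^T q^{\binom{m-j+1}2}.
  \end{displaymath}
\end{theorem*}
If $T$ has $2m$ distinct eigenvalues in $\Fq$, then $X_j^T=\binom{2m}j$.
By computing $\sigma^T$ independently in this case, Prasad and Ram recovered the formula of Touchard \cite{To} and Riordan \cite{Ri} for crossings of chord diagrams.

The proof in \cite{PR1} has two stages.
A recurrence of Chen and Tseng \cite{CT} shows that $\sigma^T$ is a linear combination of the $X_j^T$ with coefficients that do not depend on $T$.
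These coefficients are then identified by testing on $m+1$ types of operators, which requires the known count in the irreducible case and the non-vanishing of a determinant.
The theorem has since been generalised to anti-invariant subspaces by Prasad and Ram \cite{PR2}, and to subspaces with any given profile by Ram \cite{Ram}.
Both papers keep the two stages.
The first identifies the coefficients using Heine's transformation, and the second using diagonal operators and $q$-Whittaker functions.

The proof given here needs no recurrence, test operators or canonical forms.
We attach a signed weight to each pair of subspaces $U\subset W$ such that $T$ sends no non-zero vector of $U$ into $W$.
Summing first over $U$ leaves only the invariant subspaces $W$.
Summing first over $W$ leaves, for a suitable value of a parameter, only the splitting subspaces $U$.
Both inner sums are instances of one elementary lemma.

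Counting nested pairs of subspaces in two ways is the idea behind the recurrence of Chen and Tseng, whose pairs satisfy $TU\subset W$.
We impose the opposite condition, and the weights then do the work of solving the recurrence.
These weights come from the M\"obius function of the subspace lattice, which Bender, Coley, Robbins and Rumsey \cite{BCRR} had already applied to problems of this kind.

Sections~\ref{sec:lemma} and~\ref{sec:proof} contain the whole proof.
Section~\ref{sec:anti} is an application, in which the main result of \cite{PR2} is deduced from the same sum.

\section{Subspaces Meeting a Given Subspace Trivially}
\label{sec:lemma}
Let $\qbin ra$ be the number of $a$-dimensional subspaces of $\Fq^r$.
The $q$-binomial theorem \cite[Ex.~1.2(vi)]{GaRa} states that
\begin{equation}
  \label{eq:qbinomial}
  \sum_{a=0}^r(-1)^aq^{\binom a2}\qbin ra z^a=\prod_{i=0}^{r-1}(1-q^iz).
\end{equation}
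Empty products are equal to $1$.
We use \eqref{eq:qbinomial} in the following standard form.
\begin{lemma}
  \label{lemma:avoid}
  Let $K$ be a $k$-dimensional subspace of an $e$-dimensional vector space $E$ over $\Fq$.
  Then
  \begin{displaymath}
    \sum_{A\cap K=0}(-1)^{\dim A}q^{\binom{\dim A}2}z^{\dim A}=\prod_{i=k}^{e-1}(1-q^iz),
  \end{displaymath}
  the sum being over the subspaces $A$ of $E$ that meet $K$ trivially.
\end{lemma}
\begin{proof}
  Such a subspace $A$ of dimension $a$ maps isomorphically onto an $a$-dimensional subspace $B$ of $E/K$.
  Given $B$, the choices of $A$ correspond to the $q^{ka}$ ways of lifting a fixed basis of $B$ to $E$.
  So there are $q^{ka}\qbin{e-k}a$ terms with $\dim A=a$.
  Now apply \eqref{eq:qbinomial} with $r=e-k$, and with $q^kz$ in place of $z$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}
Let $T$ be a linear operator on $V=\Fq^n$.
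A subspace $U$ is \emph{$T$-anti-invariant} if $\dim(U+TU)=2\dim U$.
Let $\omega_\ell^T$ be the number of such subspaces of dimension $\ell$.
When $n=2m$, we have $\omega_m^T=\sigma^T$.
The main theorem is a specialisation of the following identity of polynomials in $x$.
\begin{theorem}
  \label{theorem:identity}
  For every linear operator $T$ on $\Fq^n$,
  \begin{equation}
    \label{eq:identity}
    \sum_{j=0}^n(-1)^jq^{\binom j2}X_j^Tx^j
    =\sum_{0\leq \ell\leq n/2}\omega_\ell^T\,x^\ell\prod_{i=\ell}^{n-\ell-1}(1-q^ix).
  \end{equation}
\end{theorem}
Indeed, take $n=2m$ and $x=q^{-m}$.
For $\ell<m$, the product on the right contains the factor with $i=m$, which is zero.
Only the term $\ell=m$ remains, and it equals $\sigma^Tq^{-m^2}$.
Hence
\begin{displaymath}
  \sigma^T=\sum_{j=0}^{2m}(-1)^jX_j^Tq^{\binom j2+m(m-j)}.
\end{displaymath}
This is the main theorem, because
\begin{equation}
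  \label{eq:exponent}
  \binom j2+m(m-j)=\binom m2+\binom{m-j+1}2.
\end{equation}

\subsection*{The proof strategy}
Call a pair $(U,W)$ of subspaces of $V$ \emph{admissible} if
\begin{displaymath}
  U\subset W\quad\text{and}\quad U\cap T^{-1}W=0,
\end{displaymath}
where $T^{-1}W$ is the preimage of $W$.
Writing $\ell=\dim U$ and $j=\dim W$, give this pair the weight
\begin{displaymath}
  \wt(U,W)=(-1)^{j-\ell}q^{\binom{j-\ell}2}x^j.
\end{displaymath}
The next two claims show that each side of \eqref{eq:identity} is the total weight of all admissible pairs, and so prove Theorem~\ref{theorem:identity}.
\begin{claim}
  \label{claim:W}
  The admissible pairs with a given $W$ have total weight $(-1)^jq^{\binom j2}x^j$ if $W$ is $T$-invariant, and $0$ otherwise.
\end{claim}
\begin{claim}
  \label{claim:U}
  The admissible pairs with a given $U$ have total weight $x^\ell\prod_{i=\ell}^{n-\ell-1}(1-q^ix)$ if $U$ is $T$-anti-invariant, and $0$ otherwise.
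\end{claim}

\subsection*{Proof of Claim~\ref{claim:W}}
Put $K=W\cap T^{-1}W$ and $k=\dim K$.
A subspace $U$ of $W$ gives an admissible pair exactly when $U\cap K=0$.
Since $\binom{j-\ell}2=\binom j2+\binom\ell2+(1-j)\ell$, Lemma~\ref{lemma:avoid} with $E=W$ and $z=q^{1-j}$ gives
\begin{displaymath}
  \sum_U\wt(U,W)=(-1)^jq^{\binom j2}x^j\prod_{i=k}^{j-1}(1-q^{i+1-j}).
\end{displaymath}
If $W$ is invariant, then $k=j$ and the product is empty.
Otherwise $k<j$, and the factor with $i=j-1$ is zero.\qed

\subsection*{Proof of Claim~\ref{claim:U}}
For $W\supset U$, the pair $(U,W)$ is admissible exactly when the composite
\begin{displaymath}
  U\xrightarrow{\;u\mapsto Tu+U\;}V/U\longrightarrow V/W
\end{displaymath}
is injective.
The first map has image $K=(U+TU)/U$, so it is injective if and only if $U$ is anti-invariant.
Thus no admissible pair exists unless $U$ is anti-invariant.
When it is, $\dim K=\ell$, and the composite is injective if and only if the kernel $A=W/U$ of the second map meets $K$ trivially.
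As $\dim A=j-\ell$, Lemma~\ref{lemma:avoid} with $E=V/U$ and $z=x$ gives
\begin{displaymath}
  \sum_W\wt(U,W)=x^\ell\prod_{i=\ell}^{n-\ell-1}(1-q^ix).
\end{displaymath}
This proves the claim, and with it the main theorem.\qed

\begin{example}
  For $n=2$, the identity \eqref{eq:identity} reads
  \begin{displaymath}
    1-X_1^Tx+qx^2=(1-x)(1-qx)+\sigma^Tx.
  \end{displaymath}
  It says that each of the $q+1$ lines in $\Fq^2$ is either invariant or splitting.
\end{example}
\begin{remark}
  The factor $(-1)^{j-\ell}q^{\binom{j-\ell}2}$ is the M\"obius function $\mu(U,W)$ of the subspace lattice.
  In that language, the vanishing in Claim~\ref{claim:W} is a case of Weisner's theorem \cite{We}, and Lemma~\ref{lemma:avoid} is a case of Stanley's factorisation theorem for modular elements \cite{St}.
  For scalar $T$, the identity \eqref{eq:identity} reduces to \eqref{eq:qbinomial}, and the substitution $x=q^{-m}$ in this case appears in \cite{BP,PR1}.
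  For general $T$, it can also be obtained by restricting Ram's $q$-Whittaker expansion \cite{Ram} to two variables.
  The contribution of this article is its direct proof.
\end{remark}

\section{The Enumeration of Anti-Invariant Subspaces}
\label{sec:anti}
The identity \eqref{eq:identity} determines every $\omega_\ell^T$.
Solving for it gives the main result of \cite{PR2}, without the use of Heine's transformation.
\begin{corollary}[Prasad and Ram]
  Let $T$ be a linear operator on $\Fq^n$, and set $X_{-1}^T=0$.
  For $0\leq\ell\leq n/2$,
  \begin{displaymath}
    \omega_\ell^T=q^{\binom\ell2}\sum_{j=0}^\ell(-1)^j(X_j^T-X_{j-1}^T)\qbin{n-\ell-j}{n-2\ell}q^{\binom{\ell-j+1}2}.
  \end{displaymath}
\end{corollary}
\begin{proof}
  Multiply \eqref{eq:identity} by the power series
  \begin{displaymath}
    R(x)=\frac{1-q^{n-1}x^2}{\prod_{i=\ell-1}^{n-\ell}(1-q^ix)}
    =\frac1{\prod_{i=\ell}^{n-\ell}(1-q^ix)}+\frac{q^{\ell-1}x}{\prod_{i=\ell-1}^{n-\ell-1}(1-q^ix)}
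  \end{displaymath}
  and compare coefficients of $x^\ell$.

  On the right hand side, the term containing $\omega_r^T$ contributes nothing if $r>\ell$, and contributes $\omega_\ell^T$ if $r=\ell$.
  If $r=\ell-d$ with $d\geq1$, it contributes $\omega_r^T$ times the coefficient of $x^d$ in
  \begin{displaymath}
    (1-q^{n-1}x^2)\prod_{i=r}^{\ell-2}(1-q^ix)(1-q^{n-1-i}x).
  \end{displaymath}
  In the variable $y=q^{(n-1)/2}x$, this polynomial is the product $P(y)$ of $1-y^2$ and $d-1$ factors of the form $1-cy+y^2$.
  Therefore $y^{2d}P(1/y)=-P(y)$, and the coefficient of $y^d$ is zero.
  So the right hand side gives $\omega_\ell^T$.

  For the left hand side, put
  \begin{displaymath}
    c_j=\qbin{n-\ell-j}{n-2\ell}q^{\binom{\ell-j+1}2}\quad(0\leq j\leq\ell),\qquad c_{\ell+1}=0.
  \end{displaymath}
  Expand both summands of $R(x)$ by the $q$-binomial series \cite[Section~1.3]{GaRa}
  \begin{displaymath}
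    \prod_{i=0}^N\frac1{1-q^iz}=\sum_{s\geq0}\qbin{N+s}Nz^s,
  \end{displaymath}
  with $N=n-2\ell$.
  By \eqref{eq:exponent} with $\ell$ in place of $m$, the coefficient of $x^{\ell-j}$ in $q^{\binom j2}R(x)$ is $q^{\binom\ell2}(c_j+c_{j+1})$.
  Hence
  \begin{displaymath}
    \omega_\ell^T=q^{\binom\ell2}\sum_{j=0}^\ell(-1)^jX_j^T(c_j+c_{j+1}),
  \end{displaymath}
  and collecting the multiples of each $c_j$ gives the stated formula.
\end{proof}

\end{document}
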